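\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Near-Optimal Trace Reconstruction\\ for Mildly Separated Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a string $x\in\{0,1\}^n$ is what remains of $x$ after each bit is deleted independently with probability $\delta$. Aamand, Liu and Narayanan proved that $O(n\log n)$ traces and polynomial time suffice to recover $x$ when $\delta$ is a small constant and consecutive ones of $x$ are separated by $C\log^8 n$ zeros. We give a short, self-contained proof of their theorem, which needs a separation of only $C\log^5 n$. We treat an alignment error as an open path in a percolation model, and bound the probability of such a path by a single quadratic inequality.
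\end{abstract}

\section{Introduction}

\emph{Trace reconstruction} asks how many randomly shortened copies of a string are needed to determine it. To be precise, let $x\in\{0,1\}^n$ be unknown. Each bit of $x$ is deleted independently with probability $\delta$, and the surviving bits, in their original order, form a \emph{trace} $\tilde x$. An algorithm is given $n$, $\delta$ and a number of independent traces, and must output $x$ with high probability.

The problem goes back to Levenshtein~\cite{Lev01} and Batu, Kannan, Khanna and McGregor~\cite{BKKM04}. For arbitrary strings and constant $\delta$, Chase's bound of $\exp(\tilde O(n^{1/5}))$ traces~\cite{Cha21} was recently improved to a quasipolynomial bound by Burudgunte, Valiant and Wang~\cite{BVW26}. Two later preprints report a quasipolynomial-time algorithm~\cite{Ope26b} and a lower bound of $n^{\Omega(\log\log n)}$ traces~\cite{Ope26a}. By the latter, a polynomial bound requires some assumption on $x$. We consider the assumption, studied by Aamand, Liu and Narayanan~\cite{ALN25}, that the ones of $x$ are not too close together.

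\paragraph{Main Result}
Write $x=0^{a_0}10^{a_1}1\cdots10^{a_t}$. The string is \emph{$L$-separated} if $a_1,\dots,a_{t-1}\ge L$. The lengths $a_0$ and $a_t$ are unrestricted.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds for all $\delta\le10^{-4}$ and $L\ge C\log^5n$. An algorithm running in $\poly(n)$ time recovers any $L$-separated string $x\in\{0,1\}^n$ from $O(n\log n)$ independent traces, with probability $1-O(n^{-8})$.
\end{theorem}

This contains the main theorem of~\cite{ALN25}, which is proved there for $L\ge C\log^8n$ and $\delta\le1/(3\cdot10^6)$. Our aim is a simpler proof, and the better parameters are a by-product. The only outside results we use are the Chernoff and Hoeffding bounds.

\paragraph{Comparison to Related Work}
Krishnamurthy, Mazumdar, McGregor and Pal~\cite{KMMP21} reconstruct a string with $k$ ones from polynomially many traces when the separation is $\Omega(k\log n)$. Davies, R\'acz, Rashtchian and Schiffer~\cite{DRRS20} use long runs for approximate reconstruction. For polylogarithmic separation, the only earlier proof we know is the one in~\cite{ALN25}, and ours builds on its ideas.

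The reduction from reconstruction to alignment in Section~\ref{sec:algorithm} is theirs, and so is the padding in Section~\ref{sec:notation}. We also take three ideas from their analysis of alignment: to cap the alignment error at $O(\log n)$, to use the longest gap of a nearly periodic stretch to limit the error there, and to split the string at a first or last mismatch with a shifted copy of itself.

What we replace is the alignment procedure and its analysis, which make up most of their proof. They follow a greedy process with square-root error tolerances. They bound its error through three nested cases, and solve the resulting family of recurrences by estimates with Catalan numbers (Lemmas 3.4--3.6 and 3.8 in the arXiv version). In our proof there is no process to follow and there are no square-root errors to add up. One splitting lemma covers all cases, and the induction bounds a single number.

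\subsection{Technical Contributions}

Suppose that we know the lengths $a_0,\dots,a_{m-1}$ approximately. The task is to find the $m$th one of $x$ in a trace, with probability close to $1$. The difficulty is that a deleted one can go unnoticed: a very long gap merged with a short gap looks like the long gap alone. We have to show that such errors do not accumulate.

\paragraph{The alignment test.}
We return the first one of the trace that \emph{cannot be explained} as an earlier one of $x$. An explanation cuts a prefix of $x$ into blocks whose lengths agree with the gaps of the trace, up to a small \emph{multiplicative} error. Such errors are preserved under addition, so the true alignment is an explanation, and the test does not stop too early.

\paragraph{Why the test is rarely late.}
A false explanation pairs ones of $x$ with other ones of $x$, and so traces out a walk in a grid. The set of possible walks depends only on $x$. Chance enters only through the requirement that the ones skipped by the walk were deleted.

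For given endpoints, we find two fixed \emph{checkpoints} with the following property. At one of them, the walk either takes an irregular step or splits into two walks that each change the alignment error. We now weight a change of $d$ in the error by $100^d$, and sum over all $d\ne0$, negative values included. The total weight $G_T$ of walks of duration at most $T$ then satisfies
\[
G_T\le\tfrac1{99}+2G_{T-1}^2+\tfrac1{16}(1+G_{T-1})^2 .
\]
Since $G_0=0$, it never exceeds $1/4$.

\paragraph{Reconstructing $x$.}
As in~\cite{ALN25}, a median over aligned traces approximates the next gap length. Once all lengths are known approximately, aligning from both ends certifies individual gaps of a trace. Averaging the certified gaps gives the exact lengths.

\paragraph{Road map}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:align} defines and analyzes the alignment test, and Section~\ref{sec:algorithm} deduces Theorem~\ref{thm:main}.

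\section{Notation}\label{sec:notation}

Logarithms are natural, $n$ is sufficiently large, and $\delta\le10^{-4}$. We set
\[
p=1-\delta,\qquad K=\lceil\log n\rceil,\qquad \eta=\frac1{10K^2},\qquad \eps=\frac\eta4,\qquad N=\lceil100\,n\log n\rceil .
\]
It suffices to treat $L=\lceil C\log^5n\rceil$, where $C$ is a large constant.

\begin{itemize}
\item Intervals such as $[u,v)$ consist of integers. For any sequence $\ba$, we write $\ba_{i:j}=(a_i,\dots,a_{j-1})$ and $a_{i:j}=a_i+\dots+a_{j-1}$. The reversal of a string $x$ is $\rev(x)$.

\item We pad $x$ with $L$ zeros at each end. Traces of the padded string are simulated by adding an independent $\Bin(L,p)$ number of zeros at each end of a trace. From now on $x=0^{a_0}1\cdots10^{a_t}$ is the padded string, so $t<n$ and $L\le a_i\le2n$ for $0\le i\le t$.

\item The ones of $x$ are numbered $1,\dots,t$. The two ends of $x$ count as ones numbered $0$ and $t+1$, which are never deleted. \emph{Gap $i$} consists of the $a_i$ zeros between ones $i$ and $i+1$.

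\item A trace is written $\tilde x=0^{y_0}1\cdots10^{y_\ell}$. The numbers of the retained ones are $0=i_0<i_1<\dots<i_{\ell+1}=t+1$, and $\tilde a_i\sim\Bin(a_i,p)$ counts the retained zeros of gap $i$. Thus $y_q=\tilde a_{i_q:i_{q+1}}$. An algorithm sees the $y_q$ but not the $i_q$.

\item Numbers $\alpha,\alpha'\ge0$ are \emph{within a factor $\rho$} if $\alpha\le\rho\alpha'$ and $\alpha'\le\rho\alpha$. This relation is preserved under addition. We write $\alpha\approx\alpha'$ if they are within a factor $e^\eta$.

\item A number is \emph{accurate} for gap $i$ if it is within a factor $1+\eps$ of $pa_i$. Estimates $b_0,b_1,\dots$ are accurate if each $b_i$ is accurate for gap $i$. A trace is \emph{typical} if $\tilde a_0,\dots,\tilde a_t$ are accurate.
\end{itemize}

For a binomial variable $X$ with $M$ trials and mean $\mu$, the Chernoff bound states that $\Pr[|X-\mu|\ge\gamma\mu]\le2e^{-\gamma^2\mu/3}$ for $0<\gamma\le1$. The Hoeffding bound states that $\Pr[|X-\mu|\ge z]\le2e^{-2z^2/M}$ for $z>0$. We record two consequences.

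\begin{fact}\label{fact:conc}
Each of the following holds with probability at least $1-n^{-10}$.
\begin{enumerate}
\item[(a)] A trace is typical.
\item[(b)] For integers $0\le a\le2n$ and $R\ge N/2$, the average of $R$ independent $\Bin(a,p)$ samples, divided by $p$, rounds to $a$.
\end{enumerate}
\end{fact}

\begin{proof}
By Chernoff with $\gamma=\eps/2$, a given $\tilde a_i$ is inaccurate with probability at most $2e^{-\eps^2pL/12}$. This is at most $n^{-11}$ if $C$ is large, and (a) follows by a union bound. Part (b) is trivial for $a=0$. Otherwise, Hoeffding with $M=Ra$ and $z=pR/2$ bounds the failure probability by $2e^{-p^2R/(2a)}\le n^{-10}$.
\end{proof}

\section{Main Alignment Procedure}\label{sec:align}

\subsection{Description and Main Lemmas}

Fix $0\le m\le t$ and estimates $b_0,\dots,b_{m-1}$. We say that $\by_{0:q}$ \emph{fits} $\bb_{0:j}$ if there are cut points $0=j_0<j_1<\dots<j_q=j$ such that, for every $0\le r<q$,
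\[
y_r\ \text{ and }\ b_{j_r:j_{r+1}}\ \text{ are within a factor }(1+\eps)^2 .
\]
In particular, the empty sequence fits only the empty sequence. Dynamic programming over the last cut point decides this for all pairs $(q,j)$ in $O(n^3)$ arithmetic operations.

\begin{algorithm}[ht]
\caption{Search a trace for one number $m$ of $x$.}\label{alg:align}
\begin{algorithmic}[1]
\Procedure{Align}{$\tilde x;\,b_0,\dots,b_{m-1}$}
\For{$q=0,1,\dots,\ell$}
  \If{$\by_{0:q}$ fits no $\bb_{0:j}$ with $0\le j<m$} \Return $q$
  \EndIf
\EndFor
\State \Return FAIL
\EndProcedure
\end{algorithmic}
\end{algorithm}

A call to \textsc{Align} (Algorithm~\ref{alg:align}) is \emph{exact} if it returns an index $q$ with $i_q=m$.

\begin{lemma}\label{lem:early}
If the estimates are accurate, the trace is typical, and \textsc{Align} returns $q$, then $i_q\ge m$.
\end{lemma}

\begin{proof}
Suppose $i_q<m$. For $r<q$, both $y_r$ and $b_{i_r:i_{r+1}}$ are within a factor $1+\eps$ of $pa_{i_r:i_{r+1}}$. So $\by_{0:q}$ fits $\bb_{0:i_q}$, and $q$ is not returned.
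\end{proof}

\begin{lemma}\label{lem:main}
For fixed accurate estimates and a random trace, \textsc{Align} is exact with probability at least $0.99$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:main}}

We first define the walks that represent false explanations. A \emph{state} is a pair $(i,j)\in\{0,\dots,t\}^2$. Its \emph{time} is $i$ and its \emph{lag} is $i-j$. A \emph{step} is a move
\[
(i,j)\to(i',j')\qquad\text{with}\qquad i<i',\quad j<j',\quad a_{i:i'}\approx a_{j:j'} .
\]
It \emph{crosses} the gaps $i,\dots,i'-1$ and \emph{skips} the ones $i+1,\dots,i'-1$. It is a \emph{unit step} if $i'-i=j'-j=1$. Gap $i$ \emph{blocks} lag $k$ if $a_i\not\approx a_{i-k}$, where we set $a_j=1$ for $j\notin[0,t]$. Thus a unit step at lag $k$ cannot cross a gap that blocks $k$.

A \emph{walk} is a sequence of states joined by zero or more steps, and a \emph{subwalk} is a contiguous part of it. The \emph{rise} of a walk is its final lag minus its initial lag. A walk is \emph{tame} if
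\begin{itemize}
\item the numbers of its skipped ones contain no $K$-term arithmetic progression, and
\item none of its subwalks, itself included, has rise greater than $2K$.
\end{itemize}
Subwalks of tame walks are tame. None of these notions involves randomness, and neither do the next two lemmas.

The first lemma says that a tame walk can move to a higher lag only if one of the two lags is blocked on the way. Otherwise the gap lengths would be nearly periodic, and the walk would have to lose a whole period, including its longest gap.

\begin{lemma}\label{lem:block}
If a tame walk goes from lag $k$ at time $u$ to lag $k+d$ at time $v$, where $d\ge1$, then some gap in $[u,v)$ blocks $k$ or $k+d$.
\end{lemma}

\begin{proof}
Suppose not, and put $c_i=a_{i-k}$. Then $d\le2K$ and
\begin{equation}\label{eq:periodic}
c_i\approx a_i\approx c_{i-d}\qquad\text{for all }i\in[u,v).
\end{equation}
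Let $(s,j)$ be the last state of the walk with lag at most $k$. Any later state has the form $(w,w-k-z)$ with $z\ge1$, and $s-k\le j<w-k-z$. Summing over the steps between these two states, and then using \eqref{eq:periodic}, we get
\[
c_{s:w-z}\ \ge\ a_{j:w-k-z}\ \ge\ e^{-\eta}a_{s:w}\ \ge\ e^{-2\eta}c_{s:w}.
\]
Hence $c_{w-z:w}\le2\eta\,c_{s:w}$. Let $c_h$ be a largest term in the window $W=[s,\min(v,s+Kd))$. For every later state with $w\le s+Kd$, it follows that
\begin{equation}\label{eq:light}
c_{w-z:w}\ \le\ 2\eta Kd\,c_h\ \le\ 0.4\,c_h .
\end{equation}

Call $i\in W$ \emph{heavy} if $i\equiv h\pmod d$. By \eqref{eq:periodic}, a heavy index has $c_i\ge e^{-2\eta K}c_h>c_h/2$. So none of the intervals $[w-z,w)$ in \eqref{eq:light} contains a heavy index. If $v\le s+Kd$, the final state contradicts this, because its interval $[v-d,v)$ lies in $W$ and meets every residue class. If $v>s+Kd$, there are $K$ heavy indices $i$, and the numbers $i+1$ form an arithmetic progression strictly between $s$ and $v$. By tameness one of them is not skipped, so it is the time $w$ of a state. Then $i\in[w-z,w)$, again a contradiction.
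\end{proof}

Next we find the two checkpoints. They depend on the endpoints of the walk and not on the walk itself.

\begin{lemma}\label{lem:check}
Let $\sigma$ and $\tau$ be states with times $u<v$ and lags $k<k'$, respectively. There is a set $H$ of at most two gaps such that every tame walk from $\sigma$ to $\tau$ crosses some gap of $H$ by a step other than a unit step at lag $k$ or $k'$.
\end{lemma}

\begin{proof}
Let $h$ be the first gap in $[u,v)$ that blocks $k$, or $h=v$ if there is none. Let $g$ be the last gap in $[u,h)$ that blocks $k'$, or $g=u-1$ if there is none. Take $H=\{g,h\}\cap[u,v)$.

Suppose that a tame walk from $\sigma$ to $\tau$ crosses each gap of $H$ by a unit step at lag $k$ or $k'$. It can cross $g$ only at lag $k$, and $h$ only at lag $k'$. So it has lag $k$ at time $g+1$ and lag $k'$ at time $h$, and this is also true when $g=u-1$ or $h=v$. Since $k\ne k'$, we have $g+1<h$. But no gap in $[g+1,h)$ blocks $k$ or $k'$, which contradicts Lemma~\ref{lem:block}.
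\end{proof}

We now bring in the deletions. A walk is \emph{open} if all the ones that it skips are deleted. For states $\sigma$ and $\tau$, consider the probability that there is an open tame walk from $\sigma$ to $\tau$. Let $P_T(d)$ be its maximum over all pairs for which, from $\sigma$ to $\tau$, the time increases by at most $T$ and the lag changes by exactly $d\in\mathbb Z$. If there is no such pair, let $P_T(d)=0$.

\begin{lemma}\label{lem:sum}
For every $T\ge0$, we have $G_T:=\sum_{d\ne0}100^dP_T(d)\le\frac14$.
\end{lemma}

\begin{proof}
We use induction on $T$, starting from $G_0=0$. Let $T\ge1$ and $G=G_{T-1}\le\frac14$. The terms with $d<0$ contribute at most $\sum_{d<0}100^d=\frac1{99}$ to $G_T$.

For $d\ge1$, fix a pair $\sigma,\tau$ in the definition of $P_T(d)$. We cut an open tame walk from $\sigma$ to $\tau$ at a step $(i,j)\to(i+r,j+s)$ given by Lemma~\ref{lem:check}. The subwalks before and after this step each last at most $T-1$ time units. Their rises $d_1,d_2$ satisfy
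\begin{equation}\label{eq:split}
d_1+(r-s)+d_2=d,\qquad\text{and}\qquad d_1\ne0,\ d_2\ne0\ \text{ if }r=s=1 .
\end{equation}
Given $r,s,d_1$, there are at most $2r$ choices for the step: it crosses a gap of $H$, which leaves at most $2r$ values of $i$, and then $d_1$ determines $j$. For a fixed step, we need an open tame walk from $\sigma$ to its start, the deletion of its $r-1$ skipped ones, and an open tame walk from its end to $\tau$. These three events depend on disjoint sets of ones, so they are independent. Therefore
\[
P_T(d)\ \le\ \sum 2r\,\delta^{r-1}\,P_{T-1}(d_1)\,P_{T-1}(d_2),
\]
where the sum is over all $r,s\ge1$ and $d_1,d_2\in\mathbb Z$ satisfying \eqref{eq:split}.

Multiply by $100^d=100^{d_1}100^{r-s}100^{d_2}$ and sum over $d\ge1$. The terms with $r=s=1$ contribute at most $2G^2$. Since $P_{T-1}(0)\le1$, the other terms contribute at most $2\beta(1+G)^2$, where
\[
\beta=\sum_{(r,s)\ne(1,1)}r\,(100\delta)^{r-1}100^{1-s}
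=\frac1{(1-100\delta)^2\cdot0.99}-1\ \le\ 0.99^{-3}-1\ <\ \frac1{32}.
\]
Altogether,
\[
G_T\ \le\ \frac1{99}+2G^2+\frac{(1+G)^2}{16}\ \le\ \frac1{99}+\frac18+\frac{25}{256}\ <\ \frac14. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Except with probability $n^{-10}+n^2\delta^K+\delta=\delta+o(1)$, the trace is typical, the deleted ones contain no $K$-term arithmetic progression, and one number $m$ is retained, say $m=i_q$. Suppose that all this holds but \textsc{Align} is not exact.

By Lemma~\ref{lem:early}, no index smaller than $q$ is returned. Since $q$ is not returned either, $\by_{0:q}$ fits some $\bb_{0:j}$ with $j<m$. Let $j_0,\dots,j_q$ be the cut points. Along the chain
\[
pa_{i_r:i_{r+1}},\qquad y_r,\qquad b_{j_r:j_{r+1}},\qquad pa_{j_r:j_{r+1}},
\]
the factors between neighbors multiply to at most $(1+\eps)^4\le e^\eta$. So the states $(i_r,j_r)$ form an open walk from $(0,0)$ to $(m,j)$. Its skipped ones contain no $K$-term progression. In particular, each step skips fewer than $K$ ones, and so has rise less than $K$. There are two possibilities.
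\begin{itemize}
\item No subwalk has rise at least $K$. Then the walk is tame. By Lemma~\ref{lem:sum}, an open tame walk from $(0,0)$ to some $(m,j)$ with $j<m$ exists with probability at most $\sum_{d\ge1}P_t(d)\le\frac1{400}$.
\item Some subwalk has rise at least $K$. A shortest such subwalk has rise less than $2K$, and its proper subwalks have rise less than $K$, so it is tame. By Lemma~\ref{lem:sum} and a union bound over the endpoints, an open tame walk of rise at least $K$ exists with probability at most $n^4\,100^{-K}=o(1)$.
\end{itemize}
Hence \textsc{Align} fails to be exact with probability at most $\delta+\frac1{400}+o(1)\le0.01$.
\end{proof}

\section{Full Algorithm and Analysis}\label{sec:algorithm}

The rest of the proof follows the two phases of~\cite{ALN25}. The number of ones in a trace has distribution $\Bin(t,p)$, so by Fact~\ref{fact:conc}(b) we can learn $t$ from $N$ traces with probability at least $1-n^{-10}$. We assume below that $t$ is known.

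\subsection{Coarse estimation}

For $m=0,1,\dots,t$ in turn, draw $100K$ fresh traces and call $\textsc{Align}(\tilde x;b_0,\dots,b_{m-1})$ on each. Record $y_q$ if the call returns $q$, and record $0$ if it fails. Let $b_m$ be a median of the recorded values.

\begin{theorem}[Coarse estimates]\label{thm:coarse}
With probability at least $1-n^{-9}$, the estimates $b_0,\dots,b_t$ are accurate.
\end{theorem}

\begin{proof}
Condition on accurate values of $b_0,\dots,b_{m-1}$. If a call is exact, one number $m+1$ is retained, and the trace is typical, then the recorded value is $\tilde a_m$ and is accurate for gap $m$. By Lemma~\ref{lem:main}, this has probability at least $0.98$. By Hoeffding, more than half of the recorded values are accurate, except with probability $n^{-10}$. In that case their median is accurate too. A union bound over $m$ completes the proof.
\end{proof}

\subsection{Fine estimation}

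Draw $N$ fresh traces. For each $0\le m\le t$ and each trace $\tilde x$, compute
\[
q=\textsc{Align}(\tilde x;\,b_0,\dots,b_{m-1}),\qquad
q'=\textsc{Align}(\rev(\tilde x);\,b_t,\dots,b_{m+1}).
\]
The second call searches for one number $t-m$ of $\rev(x)$, which is one number $m+1$ of $x$. \emph{Accept} the trace for $m$ if neither call fails and $q+q'=\ell$, the number of ones in $\tilde x$. To estimate $a_m$, average $y_q$ over the accepted traces, divide by $p$, and round to the nearest integer.

\begin{lemma}\label{lem:accept}
Fix $m$ and accurate estimates $b_0,\dots,b_t$, and let $E_m$ be the event that both calls are exact. Then $\Pr[E_m]\ge0.98$, the event $E_m$ is independent of $\tilde a_m$, and $y_q=\tilde a_m$ on $E_m$. A typical trace is accepted if and only if $E_m$ holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:main}, applied to $x$ and to $\rev(x)$, gives $\Pr[E_m]\ge0.98$. Whether the first call is exact depends only on the deletions up to and including one number $m$. Whether the second is exact depends only on the deletions from one number $m+1$ onward. So $E_m$ is independent of $\tilde a_m$.

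The event $E_m$ says that $i_q=m$ and $i_{\ell+1-q'}=m+1$. This implies $\ell+1-q'=q+1$, so the trace is accepted and $y_q=\tilde a_m$. Conversely, if a typical trace is accepted, then Lemma~\ref{lem:early}, applied to both calls, gives
\[
m\le i_q<i_{q+1}=i_{\ell+1-q'}\le m+1 .
\]
So both calls are exact.
\end{proof}

\begin{theorem}[Exact lengths]\label{thm:fine}
Given accurate estimates $b_0,\dots,b_t$, the fine phase finds all of $a_0,\dots,a_t$ with probability $1-O(n^{-8})$.
\end{theorem}

\begin{proof}
Fix $m$. By Lemma~\ref{lem:accept} and Hoeffding, at least $N/2$ of the traces satisfy $E_m$, except with probability $n^{-10}$. Conditioned on which traces satisfy $E_m$, their values $y_q$ are independent $\Bin(a_m,p)$ samples. By Fact~\ref{fact:conc}(b), their average divided by $p$ rounds to $a_m$, except with a further probability $n^{-10}$.

If all $N$ traces are typical, then for every $m$ the traces satisfying $E_m$ are exactly the accepted ones, so the algorithm computes these averages. The total failure probability is at most $2(t+1)n^{-10}+Nn^{-10}=O(n^{-8})$.
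\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Learn $t$, run the two phases, and remove the padding. By Theorems~\ref{thm:coarse} and~\ref{thm:fine}, the output is correct with probability $1-O(n^{-8})$. The algorithm uses $2N+100K(t+1)=O(n\log n)$ traces. It makes polynomially many calls to \textsc{Align}, each of which takes polynomial time.
\end{proof}

\end{document}
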